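\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[The Cartier operator and nodal sextics]
{The Cartier operator and the number of nodes on sextic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J17, 14G17, 14J70.}
\keywords{nodal surface, Cartier operator, trace map of Frobenius, lifting, positive characteristic}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

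\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newtheorem{nasi}[thm]{}

\begin{document}

\begin{abstract}
We prove that the maximal number of nodes on a sextic surface in $\PP^3$ is $65$
in every odd characteristic. We also show that, in characteristic $p\geq 7$,
every nodal surface of degree at most six lifts to characteristic zero together with its nodes.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

A surface in $\PP^3$ is called {\em nodal} if all its singular points are nodes,
that is, ordinary double points.
A classical problem asks how many nodes a nodal surface of degree $d$ can have.
Over the complex numbers, the answer is $4$ for cubics and $16$ for quartics.
The next two cases are much harder.

\begin{fact}\label{0complex}
Let $k$ be an algebraically closed field of characteristic zero.
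\begin{enumerate}
\item A nodal quintic surface over $k$ has at most $31$ nodes {\rm (\cite{Beauville})},
and this number is attained {\rm (\cite{Togliatti})}.
\item A nodal sextic surface over $k$ has at most $65$ nodes {\rm (\cite{JR})},
and this number is attained {\rm (\cite{Barth})}.
\end{enumerate}
\end{fact}

By spreading out, these statements remain true outside some finite set of characteristics.
This argument does not tell us which primes are exceptional,
so it gives no answer for any particular prime.
Exceptions do occur: a normal quartic surface in characteristic two has
at most $14$ singular points (\cite{CS}).

\begin{ques}
Given a prime $p$, what is the maximal number of nodes
on a nodal sextic surface in characteristic $p$?
\end{ques}

To our knowledge, this question has been open.
We answer it for all odd primes.

\begin{thm}[cf. Theorem~\ref{main} and Proposition~\ref{barth}]\label{0main}
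Let $k$ be an algebraically closed field of characteristic $p>2$.
Then every nodal sextic surface in $\PP^3_k$ has at most $65$ nodes,
and there is one with exactly $65$ nodes.
\end{thm}

We obtain the upper bound by comparison with characteristic zero.
The equation of a surface can always be lifted to the ring $W(k)$ of Witt vectors,
but a general lift is smooth over the fraction field.
The following theorem says that the nodes can be kept.

\begin{thm}[cf. Theorem~\ref{lifting}]\label{0lifting}
Let $k$ be an algebraically closed field of characteristic $p>2$.
Let $X\subset\PP^3_k$ be a nodal surface of degree $d$ and let $\Sigma'$ be a set of nodes of $X$.
Assume one of the following conditions.
\begin{enumerate}
\item $d\leq 5$.
\item $d=6$ and $p\geq 7$.
\item $d=6$ and some node of $X$ is not in $\Sigma'$.
\end{enumerate}
Then $X$ lifts to a surface in $\PP^3_{W(k)}$ whose geometric generic fiber is nodal,
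in such a way that every point of $\Sigma'$ lifts to a node.
\end{thm}

In particular, the bound $31$ for quintics holds in every odd characteristic
(Corollary~\ref{quintic}).

We now outline the argument.
To lift $\Sigma'$, we need the restriction map
$$H^0(\PP^3,\MO(d))\to H^0(\Sigma',\MO_{\Sigma'}(d))$$
to be surjective.
In characteristic zero, this is a consequence of Hodge theory.
For $d\leq 5$, we replace Hodge theory by the trace map of Frobenius and Serre vanishing.
This method works for forms of degree $2d-5$, and so it misses the sextic case by one.

For a sextic $X=\{f=0\}$, we pass to the smooth locus $U$ of the double solid $w^2=f$.
The sheaf $Z^1_U$ of closed one-forms has two maps to the sheaf of all one-forms,
namely the Cartier operator $C$ and the inclusion $\iota$. They give
$$\begin{CD}
H^1(U,\Omega^1_U)@<C<< H^1(U,Z^1_U)@>\iota>> H^1(U,\Omega^1_U).
\end{CD}$$
We show that $C$ is surjective and $\iota$ is injective.
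Hence $\iota$ is bijective, and every class in $H^1(U,\Omega_U^1)$ is closed.
In terms of polynomials, this is a strong condition on the divergence of a vector field tangent to $X$.
By duality, a failure of the above surjectivity produces such a vector field.
The divergence condition then gives a quadratic relation on $X$ among the partial derivatives of $f$,
which we analyze directly.

For $p\geq 7$, Theorem~\ref{0lifting} reduces the upper bound to Fact~\ref{0complex}.
For $p=3$ and $p=5$, it only gives the bound $66$.
We exclude $66$ by lifting the surface once for each node left out
and comparing the binary codes of these lifts.

\begin{rem}
We do not treat characteristic two.
We also do not know whether all the nodes of a sextic can always be lifted simultaneously
when $p=3$ or $p=5$.
\end{rem}

\begin{nasi}[Overview of contents]
Section~1 fixes the notation.
In Section~2, we use the trace map to prove that the nodes impose independent conditions in degree $2d-5$.
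In Section~3, we study the Cartier operator on the double solid and derive the divergence condition.
In Section~4, we apply this condition to the nodes of a sextic.
Theorem~\ref{0lifting} is proved in Section~5, and the upper bound in Theorem~\ref{0main} in Section~6.
In Section~7, we check that Barth's sextic has $65$ nodes in every odd characteristic.
\end{nasi}

\begin{nasi}[Overview of related literature]
Three groups of earlier results are relevant here.

{\em Bounds for the number of nodes}.
Beauville introduced the binary code of a nodal surface in \cite{Beauville}.
For sextics, this code is studied in \cite{JR}, \cite{Wahl}, \cite{CT} and \cite{PT}.
We use these results as they stand, and we do not give a new proof of Fact~\ref{0complex}.
Bounds for complex surfaces of arbitrary degree are due to
Varchenko and Miyaoka (\cite{Varchenko}, \cite{Miyaoka}).

{\em Independence of nodes}.
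Over $\mathbb C$, independence in degree $2d-5$ goes back to Severi (\cite{Severi}).
The relation with deformation theory is developed in \cite{BW}.
Dimca and Kloosterman proved that complex nodal surfaces of degree at most seven are unobstructed
(\cite{Dimca}, \cite{Kloosterman}).
For nodal Fano threefolds over $\mathbb C$, which include our double solids, see \cite{Namikawa}.

{\em Frobenius and the Cartier operator}.
Deducing a vanishing theorem from the absence of twisted exact forms,
as in Section~2, is a classical method (\cite{Tango}, \cite{Ekedahl}).
For the trace map and the Cartier operator, see \cite[Section~9]{EV} and \cite[Sections~2 and~3]{Tanaka}.
The local splitting used in Section~3 is a special case of the splitting for toric varieties in \cite{BTLM}.
\end{nasi}

\section{Notation}

From now on, $k$ is an algebraically closed field of characteristic $p>2$,
and $F$ denotes the absolute Frobenius morphism.
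We write $\PP:=\PP^3_k$, with homogeneous coordinates $x_0,\dots,x_3$.

Let $X=\{f=0\}\subset\PP$ be a surface of degree $d$.
A singular point of $X$ is a {\em node} if the Hessian matrix of an affine equation
is invertible at that point.
A nodal surface has finitely many singular points, so it is normal and irreducible.
For a nodal surface $X$, we denote by $\Sigma$ the set of nodes and by $Y\to X$ the blowup of $\Sigma$.
The surface $Y$ is smooth, and the exceptional curve $E_x$ over $x\in\Sigma$ is a $(-2)$-curve.
If $H$ is the pull-back of a plane, then $K_Y=(d-4)H$.
We say that $\Sigma'\subset\Sigma$ is {\em independent in degree $m$} if
$H^0(\PP,\MO(m))\to H^0(\Sigma',\MO_{\Sigma'}(m))$ is surjective.
This property implies independence in all larger degrees.

We put $f_i:=\partial f/\partial x_i$.
A {\em vector field of degree $m$} is a derivation $a=\sum a_i\,\partial/\partial x_i$
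whose coefficients are homogeneous polynomials of degree $m$.
Its divergence is $\dv a:=\sum\partial a_i/\partial x_i$, and $\iota_a$ is the contraction with $a$.
The Euler vector field is $\eu:=\sum x_i\,\partial/\partial x_i$.

When we compute at a node $x$, we take coordinates with $x=[1:0:0:0]$
and set $g(y):=f(1,y_1,y_2,y_3)$.
Let $M$ be the Hessian matrix of $g$ at the origin and let $\m:=(y_1,y_2,y_3)$.
On this chart, Euler's formula gives
\begin{equation}\label{at-node}
f_0\in\m^2\quad\text{and}\quad (f_1,f_2,f_3)^t\equiv My \pmod{\m^2}.
\end{equation}

We use the standard vanishings
$H^1(\PP,T_\PP(j))=0$ for all $j$,
$H^0(\PP,T_\PP(j))=0$ for $j\leq -2$, and
$H^2(\PP,T_\PP(j))=0$ for $j\neq -4$.

\section{Nodes and the trace map of Frobenius}

In this section, we extend Severi's theorem to odd characteristic.
We begin with an elementary observation.

\begin{lem}\label{partials}
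If a nodal surface $X=\{f=0\}$ has at least two nodes,
then $f_0,\dots,f_3$ are linearly independent over $k$.
\end{lem}

\begin{proof}
Let $0\neq c\in k^4$ and choose a node $x\neq[c]$.
In coordinates with $x=[1:0:0:0]$, we have $(c_1,c_2,c_3)\neq 0$.
By (\ref{at-node}), the polynomial $\sum c_if_i$ has a nonzero linear term at $x$.
\end{proof}

\begin{thm}\label{severi}
Let $X$ be a nodal surface of degree $d\geq 3$.
Then $\Sigma$ is independent in degree $2d-5$.
\end{thm}

\begin{proof}
We may assume that $X$ has at least two nodes.
Set $E:=\sum_{x\in\Sigma}E_x$ and $L:=(d-1)H-E$.

\setcounter{step}{0}
\begin{step}
In this step, we show that $H^1(Y,K_Y+p^eL)=0$ for $e\gg 0$.

By (\ref{at-node}), the $f_i$ generate the ideal of $\Sigma$ in $X$.
Hence they generate $L$ and define a morphism $\gamma:Y\to\PP^3$.
Take a node $x=[1:0:0:0]$.
Since $L\cdot E_x=2$, the image $\gamma(E_x)$ is a curve.
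The section $f_0$ of $L$ vanishes on $E_x$, because $f_0\in\m^2$.
It does not vanish on all of $Y$, by Lemma~\ref{partials}.
Thus $\gamma(Y)\neq\gamma(E_x)$, and $\gamma(Y)$ is a surface.

Let $\psi:Y\to Z$ be the birational part of the Stein factorization of $\gamma$.
Then $L$ is the pull-back of an ample divisor on $Z$.
The Grauert--Riemenschneider vanishing $R^1\psi_*\omega_Y=0$ holds for surfaces
in every characteristic (\cite[Theorem~10.4]{Kollar}).
Serre vanishing on $Z$ now gives the claim.
\end{step}

\begin{step}
In this step, we show that the trace map
$$\Tr:H^1(Y,K_Y+p^{e+1}L)\to H^1(Y,K_Y+p^eL)$$
is surjective for every $e\geq 0$.

Its Serre dual is the Frobenius map $H^1(Y,-p^eL)\to H^1(Y,-p^{e+1}L)$.
The differential embeds $F_*\MO_Y/\MO_Y$ in $F_*\Omega_Y^1$.
Therefore this Frobenius map is injective provided that
$$H^0(Y,\Omega^1_Y(-p^{e+1}L))=0.$$
On $Y\setminus E=X\setminus\Sigma$, we have $\Omega^1_X\simeq T_X(d-4)\subset T_\PP(d-4)|_X$.
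Since $X$ is normal, the above group embeds in $H^0(X,T_\PP(j)|_X)$, where
$$j=d-4-p^{e+1}(d-1)\leq -3.$$
The latter group is zero, because $H^0(\PP,T_\PP(j))=H^1(\PP,T_\PP(j-d))=0$.
\end{step}

The two steps give $H^1(Y,(2d-5)H-E)=H^1(Y,K_Y+L)=0$.
Hence $H^0(Y,(2d-5)H)$ surjects onto $H^0(E,(2d-5)H|_E)\simeq k^\Sigma$.
Every section of $(2d-5)H$ comes from $\PP$, since $X$ is a normal hypersurface.
\end{proof}

\section{The Cartier operator on a double solid}

In this section, $X=\{f=0\}$ is a nodal sextic with at least two nodes.
Our goal is Proposition~\ref{divergence}.

Let
$$\pi:V:=\{w^2=f\}\subset\PP(1,1,1,1,3)\to\PP$$
be the double cover branched along $X$.
Then $\pi_*\MO_V=\MO_\PP\oplus\MO_\PP(-3)$ and $\omega_V=\pi^*\MO_\PP(-1)$.
We identify $\Sigma$ with the singular locus of $V$ and set $U:=V\setminus\Sigma$.
It follows that
\begin{equation}\label{V-vanishing}
H^2(V,\MO_V)=H^3(V,\MO_V)=0\quad\text{and}\quad H^0(U,\Omega_U^3)=0.
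\end{equation}

The involution $w\mapsto -w$ splits differential forms into invariant and anti-invariant parts.
Over a smooth point of $X$, we have local coordinates $(w,s,t)$ on $U$
such that $(w^2,s,t)$ are local coordinates on $\PP$.
Thus the regular invariant forms on $U$ are the pull-backs of regular forms on $\PP\setminus\Sigma$,
and the regular anti-invariant $i$-forms are sections of the sheaf of rational forms
$$\mathcal A^i:=w^{-1}\cdot\Omega^i_{\PP\setminus\Sigma}(3).$$

Put $\vol:=dx_0\wedge\dots\wedge dx_3$.
For $m\in\{1,3\}$ and a vector field $a$ of degree $3m-3$, the expression
$$\omega_a:=\frac{\iota_\eu\iota_a\vol}{w^m}$$
is an anti-invariant rational two-form on $U$.
The form $\iota_a\vol/w^m$ is homogeneous of weight zero,
so it is killed by the Lie derivative $d\iota_\eu+\iota_\eu d$. Hence
\begin{equation}\label{d-formula}
d\omega_a=-\left(\dv a-\frac m2\cdot\frac{a(f)}{f}\right)\frac{\iota_\eu\vol}{w^m}.
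\end{equation}
Since $\Omega^2_\PP(3)\simeq T_\PP(-1)$, the global sections of $\mathcal A^2$
are exactly the forms $\omega_c$ with $c$ of degree zero.

\begin{lem}\label{no-two-forms}
We have $H^0(U,\Omega^2_U)=0$.
\end{lem}

\begin{proof}
The invariant part is $H^0(\PP,\Omega^2_\PP)=0$.
An anti-invariant section equals $\omega_c$ for a vector field $c$ of degree zero.
Its differential vanishes by (\ref{V-vanishing}), so $c(f)=0$ by (\ref{d-formula}).
Lemma~\ref{partials} gives $c=0$.
\end{proof}

Let $B^i_U\subset Z^i_U\subset F_*\Omega^i_U$ be the sheaves of locally exact forms and of closed forms.
They are coherent, and they commute with \'etale pull-back.
There are exact sequences (\cite[Theorem~9.14]{EV})
\begin{equation}\label{cartier}
0\to B_U^1\to Z_U^1\xrightarrow{C}\Omega^1_U\to 0,
\end{equation}
\begin{equation}\label{closed}
0\to Z_U^1\xrightarrow{\iota}F_*\Omega_U^1\xrightarrow{d} B_U^2\to 0,
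\end{equation}
where the Cartier operator $C$ satisfies $C(r^ps^{p-1}ds)=r\,ds$.

\begin{prop}\label{all-closed}
The map $d:H^1(U,\Omega^1_U)\to H^1(U,\Omega^2_U)$ is zero.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
In this step, we show that (\ref{cartier}) splits on a punctured \'etale neighborhood of each $x\in\Sigma$.

Since $p\neq2$, the germ $(V,x)$ is \'etale locally isomorphic to the vertex of the cone
$N:=\{z_1z_2=z_3z_4\}\subset\mathbb A^4$.
Consider the rule
$$r\,dz_i\mapsto r^pz_i^{p-1}dz_i.$$
It sends the defining relation $d(z_1z_2)-d(z_3z_4)$ of $\Omega_N^1$ to
$$(z_1z_2)^{p-1}d(z_1z_2)-(z_3z_4)^{p-1}d(z_3z_4)=0.$$
So it defines an $\MO_N$-linear map $\Omega_N^1\to F_*\Omega^1_N$.
Its values are closed forms, and it is a section of $C$ on the smooth locus.
\end{step}

\begin{step}
In this step, we show that $C:H^1(U,Z_U^1)\to H^1(U,\Omega_U^1)$ is surjective.

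The sheaf $B_V:=F_*\MO_V/\MO_V$ restricts to $B^1_U$ on $U$.
By (\ref{V-vanishing}), we have $H^2(V,B_V)=0$. Therefore
$$H^2(U,B^1_U)\to\bigoplus_{x\in\Sigma}H^3_x(B_V)$$
is injective.
For each $x$, choose a small affine \'etale neighborhood as in Step~1,
and let $U_x$ be the complement of its singular point.
Then $H^3_x(B_V)=H^2(U_x,B^1_{U_x})$.
The connecting maps of (\ref{cartier}) fit into a commutative diagram
$$\begin{CD}
H^1(U,\Omega_U^1)@>>> H^2(U,B_U^1)\\
@VVV @VVV\\
\bigoplus_x H^1(U_x,\Omega^1_{U_x})@>>> \bigoplus_x H^2(U_x,B^1_{U_x}).
\end{CD}$$
The right arrow is injective and the bottom arrow is zero by Step~1.
So the top arrow is zero, as required.
\end{step}

\begin{step}
In this step, we compare dimensions.

The sheaf $\Omega^1_V$ is locally free away from $\Sigma$, and $V$ is Gorenstein of dimension three.
By local duality, $H_x^2(\Omega_V^1)$ has finite length for each $x\in\Sigma$.
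Hence $H^1(U,\Omega_U^1)$ is finite dimensional.
By Lemma~\ref{no-two-forms}, we have $H^0(U,B_U^2)=0$.
Thus (\ref{closed}) shows that
$$\iota:H^1(U,Z_U^1)\to H^1(U,F_*\Omega_U^1)$$
is injective.
As $k$ is perfect, its target has the same dimension as $H^1(U,\Omega_U^1)$.
By Step~2, its source has at least this dimension.
Therefore $\iota$ is bijective, and the proposition follows from $d\circ\iota=0$.
\end{step}
\end{proof}

\begin{prop}\label{divergence}
Let $a$ be a vector field of degree $6$ with $a(f)=hf$ for a polynomial $h$. Then
$$\dv a-\tfrac32h\in kf_0+kf_1+kf_2+kf_3.$$
\end{prop}

\begin{proof}
On a standard affine chart of $\PP$, write $w^2=g$ and $\omega_a=\beta/w^3$,
where $\beta$ is a regular two-form on the chart.
Since $a$ is tangent to $X$, the form $dg\wedge\beta$ is divisible by $g$.
The form $dg$ has no zeros on $X\setminus\Sigma$.
Hence, locally on $\PP\setminus\Sigma$, we can write
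$\beta=dg\wedge\theta+g\beta'$ with $\theta$ and $\beta'$ regular.
For any regular one-form $\theta$, we have
\begin{equation}\label{reduce}
d\left(\frac{-2\theta}{w}\right)=\frac{dg\wedge\theta}{w^3}-\frac{2\,d\theta}{w}.
\end{equation}
We thus obtain an affine open cover $\{P_\alpha\}$ of $\PP\setminus\Sigma$
and sections $\sigma_\alpha\in\mathcal A^1(P_\alpha)$ with
$$\omega_a-d\sigma_\alpha\in\mathcal A^2(P_\alpha).$$

We claim that each difference $\sigma_\alpha-\sigma_{\alpha'}$ is a regular form
on $\pi^{-1}(P_\alpha\cap P_{\alpha'})$.
Write it locally as $-2\theta/w$.
Its differential lies in $\mathcal A^2$, so $g$ divides $dg\wedge\theta$ by (\ref{reduce}).
Then $\theta\in\MO_\PP\,dg+g\,\Omega^1_\PP$.
The claim follows from $dg/w=2\,dw$ and $g/w=w$.

Apply Proposition~\ref{all-closed} to the cocycle $(\sigma_\alpha-\sigma_{\alpha'})$
for the affine cover $\{\pi^{-1}(P_\alpha)\}$ of $U$.
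We get regular two-forms $\tau_\alpha$ on $\pi^{-1}(P_\alpha)$ with
$$d\sigma_\alpha-d\sigma_{\alpha'}=\tau_\alpha-\tau_{\alpha'}.$$
We may replace each $\tau_\alpha$ by its anti-invariant part.
Then the forms $\omega_a-d\sigma_\alpha+\tau_\alpha$ glue to a global section of $\mathcal A^2$.
This section is $\omega_c$ for a vector field $c$ of degree zero.
The three-form $d\omega_c-d\omega_a$ is locally equal to $d\tau_\alpha$, so it is regular on $U$.
It vanishes by (\ref{V-vanishing}).
By (\ref{d-formula}), this means that
$$\dv a-\tfrac32h=-\tfrac12c(f).\qedhere$$
\end{proof}

\section{Independence of the nodes of a sextic}

In this section, we improve Theorem~\ref{severi} by one degree for a nodal sextic $X=\{f=0\}$.
We first restate the problem in terms of vector fields.

The conormal sequence
\begin{equation}\label{conormal}
0\to\MO_X(-6)\to\Omega_\PP^1|_X\to\Omega_X^1\to0
\end{equation}
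shows that $\Omega^1_X$ has depth one at each node. So it is torsion-free.
The wedge product therefore gives an injection $\Omega_X^1\otimes\omega_X^{-1}\to T_X$,
which is an isomorphism away from $\Sigma$.
Let $\mathcal H\subset T_X$ be its image.
On the chart $x_0=1$, the sheaf $\mathcal H$ is generated by the fields
\begin{equation}\label{hamiltonian}
\frac{\partial g}{\partial y_i}\frac{\partial}{\partial y_j}
-\frac{\partial g}{\partial y_j}\frac{\partial}{\partial y_i}\qquad(1\leq i<j\leq 3).
\end{equation}
Since $\omega_X=\MO_X(2)$, we have $\mathcal H(4)\simeq\Omega_X^1\otimes\omega_X$.

\begin{lem}\label{duality}
Let $\Sigma'\subset\Sigma$.
If every section of $\mathcal H(4)$ on $X\setminus\Sigma'$ extends to a section of $\mathcal H(4)$ on $X$,
then $\Sigma'$ is independent in degree $6$.
\end{lem}

\begin{proof}
By the local cohomology sequence, the hypothesis says that
$$\bigoplus_{x\in\Sigma'}H_x^1(\Omega_X^1\otimes\omega_X)\to H^1(X,\Omega_X^1\otimes\omega_X)$$
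is injective. By local duality and Serre duality, the map
$$\Ext^1(\Omega_X^1,\MO_X)\to\bigoplus_{x\in\Sigma'}\mathcal Ext^1(\Omega_X^1,\MO_X)_x$$
is surjective.
We compute both sides by (\ref{conormal}).
The sheaf $\mathcal Ext^1(\Omega_X^1,\MO_X)$ is the quotient $\MO_\Sigma(6)$ of $\MO_X(6)$.
Moreover, $H^1(X,T_\PP|_X)=0$, since $H^1(\PP,T_\PP)=H^2(\PP,T_\PP(-6))=0$.
Hence $H^0(X,\MO_X(6))$ surjects onto $\Ext^1(\Omega_X^1,\MO_X)$.
The composite of these two surjections is evaluation at $\Sigma'$,
and all sections of $\MO_X(6)$ come from $\PP$.
\end{proof}

\begin{thm}\label{independent}
Let $X$ be a nodal sextic and let $\Sigma'\subset\Sigma$.
If $\Sigma'\neq\Sigma$ or $p\geq7$, then $\Sigma'$ is independent in degree $6$.
\end{thm}

\begin{proof}
We may assume that $X$ has at least two nodes.
If $\Sigma'\neq\Sigma$, we choose coordinates with $[1:0:0:0]\in\Sigma\setminus\Sigma'$.
Let $\xi$ be a section of $\mathcal H(4)$ on $X\setminus\Sigma'$.
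As $T_X$ is reflexive, $\xi$ extends to a section of $T_X(4)$ on $X$.
By Lemma~\ref{duality}, it is enough to show that this extension lies in $\mathcal H(4)$.

\setcounter{step}{0}
\begin{step}
In this step, we reduce to the case where $\xi$ is induced by
$$v=\sum_iv_i\frac{\partial}{\partial x_i},\qquad v_i=\sum_jQ_{ij}f_j,$$
for a symmetric matrix $Q$ with entries in $k$.

Since $H^1(\PP,T_\PP(-2))=0$, the section $\xi$ lifts to $H^0(\PP,T_\PP(4))$.
So it is induced by a vector field $a$ of degree $5$ with $a(f)=hf$.
Set $u:=\dv a-\frac32h$.
Proposition~\ref{divergence}, applied to $x_ia$ for $i=0,\dots,3$, gives constants $q_{ij}$ with
$$a_i+x_iu=\sum_jq_{ij}f_j.$$
The field $a+u\eu$ also induces $\xi$.
Decompose $(q_{ij})$ into its symmetric part $Q$ and its alternating part.
The alternating part contributes a linear combination of the fields
$f_i\,\partial/\partial x_j-f_j\,\partial/\partial x_i$.

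These fields induce global sections of $\mathcal H(4)$, so we may subtract them.
By symmetry, it suffices to check this on the chart $x_0=1$.
For $i,j\geq1$, it is (\ref{hamiltonian}).
For $i=0$, note that $\partial/\partial x_0$ induces $-\sum_ly_l\,\partial/\partial y_l$
and that $f_0=-\sum_ly_lf_l$ on $X$.
Hence the induced field is
$\sum_ly_l(f_j\,\partial/\partial y_l-f_l\,\partial/\partial y_j)$, which lies in $\mathcal H$.

After this reduction, $v$ is tangent to $X$. So there is a quartic form $b$ with
\begin{equation}\label{quadric}
v(f)=\sum_{i,j}Q_{ij}f_if_j=bf.
\end{equation}
We prove that $\xi=0$ in each of the two cases.
\end{step}

\begin{step}
In this step, we treat the case $\Sigma'\neq\Sigma$.

Near the node $[1:0:0:0]$, the section $\xi$ is
$\sum_{i=1}^3(v_i-y_iv_0)\,\partial/\partial y_i$.
Its linear part at the origin is well defined, because $g\in\m^2$.
By (\ref{at-node}), this linear part is $Q'My$, where $Q':=(Q_{ij})_{1\leq i,j\leq3}$.
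On the other hand, $\xi$ lies in $\mathcal H$ at this node.
By (\ref{hamiltonian}), its linear part is $AMy$ for an alternating matrix $A$.
Since $M$ is invertible and $p\neq2$, we obtain $Q'=A=0$.
Now (\ref{quadric}) reads
$$f_0\cdot\Bigl(Q_{00}f_0+2\sum_{j=1}^3Q_{0j}f_j\Bigr)=bf.$$
Both factors on the left have degree $5$, and $f$ is irreducible of degree $6$.
So one of the factors is zero.
By Lemma~\ref{partials}, we conclude that $Q=0$.
\end{step}

\begin{step}
In this step, we treat the case $p\geq7$.

Let $R:=k[x_0,\dots,x_3]/(f)$.
Differentiating (\ref{quadric}) gives $2v(f_l)=bf_l$ in $R$ for every $l$.
Since $\eu(f_l)=5f_l$, the derivation
$$\delta:=v-\tfrac{1}{10}\,b\,\eu$$
of $R$ kills every $f_l$, and hence every $v_i$.
Expand
$$f(x_0+tv_0,\dots,x_3+tv_3)=\sum_{j=0}^6\Phi_jt^j\qquad\text{in }R[t].$$
The coefficient $\Phi_j$ is a polynomial of degree $6-j$ in the $x_i$ and of degree $j$ in the $v_i$.
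From $\delta(v_i)=0$ and $\delta(x_i)=v_i-\frac1{10}bx_i$, we get
$$\delta(\Phi_j)=(j+1)\Phi_{j+1}-\tfrac{6-j}{10}\,b\,\Phi_j\qquad(0\leq j\leq 5).$$
We have $\Phi_0=f=0$ in $R$, and $1,\dots,6$ are invertible in $k$.
By induction, all the $\Phi_j$ vanish.

Consequently, if $x\in X$ and the vector $v(x)$ is not proportional to $x$,
then the line spanned by $x$ and $v(x)$ lies in $X$.
If $\xi\neq0$, this happens on a dense open subset of $X$,
and so $X$ contains a one-parameter family of lines.
The strict transform $\ell\subset Y$ of a general member satisfies $\ell^2\geq0$.
But $\ell\simeq\PP^1$ and $K_Y\cdot\ell=2$, so $\ell^2=-4$ by adjunction.
This contradiction shows that $\xi=0$.
\end{step}
\end{proof}

\section{Lifting nodal surfaces}

In this section, we pass from independence to liftability.
Let $W:=W(k)$ and let $\overline K$ be an algebraic closure of its fraction field.

\begin{thm}\label{lifting}
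Let $X=\{f=0\}$ be a nodal surface of degree $d$ and let $\Sigma'\subset\Sigma$.
Assume that $d\leq5$, or that $d=6$ and $p\geq7$, or that $d=6$ and $\Sigma'\neq\Sigma$.
Then there exist a lift $\mathcal X\subset\PP^3_W$ of $X$
and lifts $\widetilde x\in\PP^3(W)$ of the points $x\in\Sigma$ with the following properties.
\begin{enumerate}
\item For $x\in\Sigma'$, the affine equation of $\mathcal X$ centered at $\widetilde x$
begins with a quadratic form which is nondegenerate over $W$.
\item Every singular point of $\mathcal X_{\overline K}$ is a node
and is one of the points $\widetilde x$ with $x\in\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\Sigma'$ is independent in degree $d$.
This is clear for $d\leq2$, where there is at most one node.
It follows from Theorem~\ref{severi} for $3\leq d\leq5$, and from Theorem~\ref{independent} for $d=6$.

For each $x\in\Sigma$, fix a standard affine chart containing $x$.
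Let $\widetilde f$ be any form of degree $d$ over $W$ lifting $f$.
Since the Hessian is invertible at $x$, the critical scheme of $\widetilde f$ on this chart
is \'etale over $W$ at $x$.
So it has a unique $W$-point $\widetilde x$ lifting $x$.
Set $c_x(\widetilde f):=\widetilde f(\widetilde x)\in pW$.

If we replace $\widetilde f$ by $\widetilde f+p^nG$ with $n\geq1$,
then $\widetilde x$ does not change modulo $p^n$.
As $\widetilde x$ is a critical point, Taylor's formula gives
$$c_x(\widetilde f+p^nG)\equiv c_x(\widetilde f)+p^nG(\widetilde x)\pmod{p^{n+1}}.$$
Suppose that $p^n$ divides $c_x(\widetilde f)$ for all $x\in\Sigma'$.
By independence, we can choose $G$ such that $p^{n+1}$ divides $c_x(\widetilde f+p^nG)$ for all $x\in\Sigma'$.
In the limit, we obtain a lift $\widetilde f$ with $c_x(\widetilde f)=0$ for all $x\in\Sigma'$.
Then $\mathcal X:=\{\widetilde f=0\}$ satisfies (1).

A singular point of $\mathcal X_{\overline K}$ specializes to some $x\in\Sigma$
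and lies in the critical scheme on the chosen chart.
Hence it equals $\widetilde x$, where the Hessian is invertible.
This proves (2).
\end{proof}

Combining this with Fact~\ref{0complex}(1) over $\overline K$, we obtain Beauville's bound.

\begin{cor}\label{quintic}
A nodal quintic surface in characteristic $p>2$ has at most $31$ nodes.
\end{cor}

\section{Main theorem for sextics}

In this section, we prove the upper bound in Theorem~\ref{0main}.

A set $A$ of nodes of a nodal surface is {\em even} if $\sum_{x\in A}E_x$ is divisible by two in $\Pic Y$.
Under symmetric difference, the even sets form a linear subspace $\mathcal C\subset\FF_2^\Sigma$,
called the {\em code} of the surface.
We need the following known results.

\begin{fact}\label{codes}
\begin{enumerate}
\item The code of a nodal sextic with $\mu$ nodes in characteristic zero has dimension at least $\mu-53$
{\rm (\cite{Beauville}; see also \cite{JR}, \cite{PT})}.
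\item A nonempty even set on a nodal sextic in characteristic zero has $24$, $32$, $40$ or $56$ elements
{\rm (\cite{JR}, \cite{CT})}.
\item If every nonzero vector of a linear subspace of $\FF_2^{66}$ has weight $24$, $32$, $40$ or $56$,
then the subspace has dimension at most $12$ {\rm (\cite{JR}, \cite{PT})}.
\end{enumerate}
\end{fact}

Statements (1) and (2) are proved over $\mathbb C$.
They hold over $\overline K$ by the Lefschetz principle.

\begin{thm}\label{main}
A nodal sextic surface $X$ in characteristic $p>2$ has at most $65$ nodes.
\end{thm}

\begin{proof}
If $X$ has at least $67$ nodes, we apply Theorem~\ref{lifting} to a set of $66$ of them
and contradict Fact~\ref{0complex}(2).
So we assume that $X$ has exactly $66$ nodes and derive a contradiction.
Let $\mathcal C$ be the code of $X$. For $x\in\Sigma$, put
$$\mathcal C_x:=\{A\in\mathcal C\mid x\notin A\}.$$

\setcounter{step}{0}
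\begin{step}
In this step, we show that each $\mathcal C_x$ is the code of a nodal sextic
with $65$ nodes in characteristic zero.

Apply Theorem~\ref{lifting} to $\Sigma':=\Sigma\setminus\{x\}$.
By Fact~\ref{0complex}(2), the nodes of $\mathcal X_{\overline K}$ are exactly
the points $\widetilde z$ with $z\in\Sigma'$.
Let $\mathcal Y\to\mathcal X$ be the blowup of these $65$ sections,
with exceptional divisors $\mathcal E_z$.
By Theorem~\ref{lifting}(1), this blowup commutes with passing to the fibers,
and $\mathcal Y$ is smooth over $W$ along the $\mathcal E_z$.
Thus $\mathcal Y$ is projective and flat over $W$, and it is smooth away from the point $x$.
Its geometric generic fiber is the minimal resolution of $\mathcal X_{\overline K}$.
Its special fiber $Y'$ is obtained from $Y$ by contracting $E_x$.

Consider the pull-back map and the specialization map in \'etale cohomology:
$$H^2(Y,\mu_2)\longleftarrow H^2(Y',\mu_2)\longrightarrow H^2(\mathcal Y_{\overline K},\mu_2).$$
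The left map is injective by the Leray spectral sequence, because $H^1(E_x,\mu_2)=0$.
The right map is injective because $p\neq 2$ and the vanishing cycles of an ordinary double point
in relative dimension two are concentrated in degree two (\cite[Expos\'e~XV]{SGA7}).

For $A\subset\Sigma'$, the first Chern class of $\MO_{\mathcal Y}(\sum_{z\in A}\mathcal E_z)$
gives compatible classes in these three groups.
Hence the class on $Y$ vanishes if and only if the class on $\mathcal Y_{\overline K}$ does.
By the Kummer sequence, such a class vanishes exactly when the line bundle is a square.
So $A$ is even on $X$ if and only if it is even on $\mathcal X_{\overline K}$.
\end{step}

\begin{step}
In this step, we obtain the contradiction.

The whole set $\Sigma$ is not even.
Indeed, if $2D\sim\sum_{x\in\Sigma}E_x$, then $D^2=-33$ and $K_Y\cdot D=0$,
whereas $D^2+K_Y\cdot D$ is even by Riemann--Roch.
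Therefore every element of $\mathcal C$ belongs to some $\mathcal C_x$.
By Step~1 and Fact~\ref{codes}(2), every nonzero element of $\mathcal C$ has weight $24$, $32$, $40$ or $56$.

By Step~1 and Fact~\ref{codes}(1), we have $\dim\mathcal C_x\geq12$ for every $x$.
In particular, there is a nonempty even set $A$.
For $x\in A$, the inclusion $\mathcal C_x\subset\mathcal C$ is strict.
Hence $\dim\mathcal C\geq13$, contrary to Fact~\ref{codes}(3).
\end{step}
\end{proof}

\section{Appendix: Barth's sextic in odd characteristic}

It remains to show that the bound is attained.
We use the equation of \cite{Barth}.
Fix $\phi\in k$ with $\phi^2=\phi+1$, and define linear forms in variables $t_0,\dots,t_3$ by
$$A:=\phi^2t_1-t_2,\quad B:=\phi^2t_2-t_3,\quad C:=\phi^2t_3-t_1,\quad T:=\phi t_0,$$
$$S:=A+B+C-T=\phi(t_1+t_2+t_3-t_0).$$
Since $\phi^6-1=4\phi^3\neq0$, the forms $A,B,C,T$ are linearly independent.
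Let
$$G:=4ABC-TS^2.$$
This cubic is invariant under cyclic permutation of $t_1,t_2,t_3$.

\begin{prop}\label{barth}
For every $p>2$, the sextic $X:=\{G(x_0^2,x_1^2,x_2^2,x_3^2)=0\}$ is nodal and has exactly $65$ nodes.
\end{prop}

\begin{proof}
Take a point $P$ with $G(P)=0$.
Let $I:=\{i\mid t_i(P)=0\}$ and let $\Lambda$ be the linear space defined by $t_i=0$ for $i\in I$.
The point $P$ has $2^{3-|I|}$ preimages under the map $t_i=x_i^2$.
At each of them, local coordinates on $\Lambda$ and the $x_i$ with $i\in I$ form a coordinate system.
In these coordinates, the equation of $X$ is
$$G|_\Lambda+\sum_{i\in I}\frac{\partial G}{\partial t_i}(P)\,x_i^2+(\text{terms of order at least }3).$$
So the preimages are singular if and only if $G|_\Lambda$ vanishes to order at least two at $P$.
They are nodes if moreover the Hessian of $G|_\Lambda$ is nondegenerate at $P$
and $\frac{\partial G}{\partial t_i}(P)\neq0$ for all $i\in I$.
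We go through the possibilities for $I$.

\setcounter{step}{0}
\begin{step}
In this step, we find all singular points of the cubic $\{G=0\}$.

In the coordinates $(A,B,C,T)$, the partial derivatives vanish if and only if
$$2AB=2BC=2CA=TS\quad\text{and}\quad S(2T-S)=0.$$
If $S=0$, we get $(1,0,0,1)$ and its two cyclic images.
At $(1,0,0,1)$, the quadratic part of $G$ is $4BC-S^2$, which is nondegenerate.
If $S=2T\neq0$, then $A=B=C=\pm T$, and $G=0$ leaves only the point $(1,1,1,1)$.
Setting $(A,B,C,T)=(1+a,1+b,1+c,1)$, we find the quadratic part
$2(ab+bc+ca)-a^2-b^2-c^2$, whose matrix has determinant $4$.

At these four points, no $t_i$ vanishes.
Thus $I=\emptyset$ contributes $4\cdot8=32$ nodes.
The cubic is smooth along the coordinate planes.
So for $I=\{i\}$, the condition $\frac{\partial G}{\partial t_i}(P)\neq0$
holds automatically at a singular point of $G|_\Lambda$.
\end{step}

\begin{step}
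In this step, we treat the case $|I|=1$.

On the plane $t_0=0$, we have $G=4ABC$.
This triangle has three nodes, and $t_1t_2t_3\neq0$ at each of them.
They contribute $3\cdot4=12$ nodes.

On the plane $t_1=0$, we have
$$-\phi^{-2}G=4t_2t_3(\phi^2t_2-t_3)+\phi t_0(t_2+t_3-t_0)^2.$$
Let $(t_0,t_2,t_3)=(1,y,z)$ be a singular point of this curve with $yz\neq0$.
The derivative with respect to $t_0$ gives $y+z=1$ or $y+z=3$.
In the first case, the equation gives $z=\phi^2y$.
Then the derivative with respect to $t_2$ equals $4z^2\neq0$, a contradiction.
Hence $y+z=3$, and the remaining conditions are
$$z(2\phi^2y-z)=y(\phi^2y-2z)=yz(\phi^2y-z)=-\phi.$$
The first equality factors as $(z-\phi^4y)(z-\phi^{-2}y)=0$.

If $y=\phi^2z$, the conditions give $3\phi^2z^2=-1$,
while squaring $y+z=3$ gives $5\phi^2z^2=9$.
This forces $32=0$, which is impossible.
If $z=\phi^4y$, the conditions give $\phi^4y^2=\phi^6y^3=1$.
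So $(y,z)=(\phi^{-2},\phi^2)$, and this point does satisfy all the conditions.
The Hessian matrix in $(y,z)$ at this point is
$$2\phi\begin{pmatrix}1+4\phi^3&-3\\-3&1-4\phi^{-3}\end{pmatrix}.$$
Since $\phi^3-\phi^{-3}=4$, its determinant is $-32\phi^2\neq0$.
By symmetry, the planes $t_1=0$, $t_2=0$ and $t_3=0$ together contribute $3\cdot4=12$ nodes.
\end{step}

\begin{step}
In this step, we treat the case $|I|\geq2$.

On the line $t_0=t_1=0$, the form $G=-4\phi^2t_2t_3(\phi^2t_2-t_3)$ has only simple roots.
So there is no singular point with $I=\{0,1\}$.
On the line $t_1=t_2=0$, we have $G=-\phi^3t_0(t_3-t_0)^2$, with a double root at $t_3=t_0$.
At this root, and also at the vertex $t_0=t_1=t_2=0$, we have
$$\frac{\partial G}{\partial t_1}=-4\phi^4t_3^2\neq0,\qquad
\frac{\partial G}{\partial t_2}=4\phi^2t_3^2\neq0.$$
This vertex lies on the cubic, and there $\partial G/\partial t_0=-\phi^3t_3^2\neq0$.
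The vertex $t_1=t_2=t_3=0$ does not lie on the cubic.
By symmetry, we obtain $3\cdot2=6$ nodes with $|I|=2$ and $3$ nodes with $|I|=3$.
\end{step}

All singular points of $X$ are therefore nodes, and there are $32+12+12+6+3=65$ of them.
\end{proof}

\begin{thebibliography}{BTLM}

\bibitem[Ba]{Barth}
W. Barth,
{\em Two projective surfaces with many nodes, admitting the symmetries of the icosahedron},
J. Algebraic Geom. {\bf 5} (1996), 173--186.

\bibitem[Be]{Beauville}
A. Beauville,
{\em Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$},
Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem[BTLM]{BTLM}
A. Buch, J. F. Thomsen, N. Lauritzen, V. Mehta,
{\em The Frobenius morphism on a toric variety},
Tohoku Math. J. {\bf 49} (1997), 355--366.

\bibitem[BW]{BW}
D. Burns, J. Wahl,
{\em Local contributions to global deformations of surfaces},
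Invent. Math. {\bf 26} (1974), 67--88.

\bibitem[CS]{CS}
F. Catanese, M. Sch\"utt,
{\em Singularities of normal quartic surfaces II $({\rm char}=2)$},
Pure Appl. Math. Q. {\bf 18} (2022).

\bibitem[CT]{CT}
F. Catanese, F. Tonoli,
{\em Even sets of nodes on sextic surfaces},
J. Eur. Math. Soc. {\bf 9} (2007), 705--737.

\bibitem[D]{Dimca}
A. Dimca,
{\em On the syzygies and Hodge theory of nodal hypersurfaces},
Ann. Univ. Ferrara {\bf 63} (2017).

\bibitem[E]{Ekedahl}
T. Ekedahl,
{\em Canonical models of surfaces of general type in positive characteristic},
Publ. Math. IH\'ES {\bf 67} (1988), 97--144.

\bibitem[EV]{EV}
H. Esnault, E. Viehweg,
{\em Lectures on vanishing theorems},
DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem[JR]{JR}
D. B. Jaffe, D. Ruberman,
{\em A sextic surface cannot have $66$ nodes},
J. Algebraic Geom. {\bf 6} (1997), 151--168.

\bibitem[Kl]{Kloosterman}
R. Kloosterman,
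{\em Nodal surfaces with obstructed deformations},
Geom. Dedicata {\bf 190} (2017).

\bibitem[Ko]{Kollar}
J. Koll\'ar,
{\em Singularities of the minimal model program},
Cambridge Tracts in Math. {\bf 200}, Cambridge University Press, 2013.

\bibitem[M]{Miyaoka}
Y. Miyaoka,
{\em The maximal number of quotient singularities on surfaces with given numerical invariants},
Math. Ann. {\bf 268} (1984), 159--171.

\bibitem[N]{Namikawa}
Y. Namikawa,
{\em Smoothing Fano $3$-folds},
J. Algebraic Geom. {\bf 6} (1997), 307--324.

\bibitem[PT]{PT}
R. Pignatelli, F. Tonoli,
{\em On Wahl's proof of $\mu(6)=65$},
Asian J. Math. {\bf 13} (2009), 307--310.

\bibitem[S]{Severi}
F. Severi,
{\em Sul massimo numero di nodi di una superficie di dato ordine dello spazio ordinario o di una forma di un iperspazio},
Ann. Mat. Pura Appl. {\bf 25} (1946), 1--41.

\bibitem[SGA7]{SGA7}
P. Deligne, N. Katz,
{\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique II},
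Lecture Notes in Math. {\bf 340}, Springer, 1973.

\bibitem[Tana]{Tanaka}
H. Tanaka,
{\em The trace map of Frobenius and extending sections for threefolds},
Michigan Math. J. {\bf 64} (2015), 227--261.

\bibitem[Tang]{Tango}
H. Tango,
{\em On the behavior of extensions of vector bundles under the Frobenius map},
Nagoya Math. J. {\bf 48} (1972), 73--89.

\bibitem[To]{Togliatti}
E. G. Togliatti,
{\em Una notevole superficie di $5^\circ$ ordine con soli punti doppi isolati},
Vierteljschr. Naturforsch. Ges. Z\"urich {\bf 85} (1940), 127--132.

\bibitem[V]{Varchenko}
A. N. Varchenko,
{\em On the semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface},
Soviet Math. Dokl. {\bf 27} (1983), 735--739.

\bibitem[W]{Wahl}
J. Wahl,
{\em Nodes on sextic hypersurfaces in $\PP^3$},
J. Differential Geom. {\bf 48} (1998), 439--444.

\end{thebibliography}

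\end{document}
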